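# Recognizing Partial Cubes in Truly Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that decides in time $O(n^{1.996})$ whether an $n$-vertex graph is a partial cube and, if it is, constructs an implicit distance-preserving embedding into a hypercube. This improves Eppstein's $O(n^2)$ bound by a polynomial factor.

## 1 Introduction

A graph is a *partial cube* if it is an isometric subgraph of a hypercube. Equivalently, its vertices can be named by bitvectors so that the length of a shortest path is always the number of positions in which the names of its ends disagree.

These graphs originate in the work of Graham and Pollak [16] on addressing in networks, and they occur in many other settings [13]:

- In geometry, the regions of a hyperplane arrangement form a partial cube, with one coordinate per hyperplane.
- In order theory, so do the linear extensions of a partial order and the elements of a distributive lattice.
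- In the theory of set systems, partial cubes are the graphs of the *well-graded families*, in which any set can be turned into any other by the minimum possible number of single-element changes without leaving the family.

Eppstein [11] showed that partial cubes can be recognized in time $O(n^2)$. Writing out the bitvectors can take quadratically many bits, but this is no obstacle to deciding the question faster, or to producing a compact description of the embedding. He left further improvement as an open problem, and identified the verification of a candidate embedding as the bottleneck.

### 1.1 New Results

We show that partial cubes can be recognized and labeled in time $O(n^{1.996})$, by a Monte Carlo algorithm that is correct with high probability. No assumption is made on the degrees or the dimension of the graph. The output specifies which coordinate changes along each edge, and supports access to any bit of any label in logarithmic time. Like Eppstein's algorithm, ours has two phases.

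- The first phase finds a candidate labeling in time $\tilde O(n^{5/3})$. Coordinates that separate many vertices from a fixed root are found along random shortest paths. The others are found by searching from many random sources at once.

- The second phase, which is our main contribution, verifies the labeling. It reduces this task to a batch of queries, each asking whether a given subcube contains a vertex of a smaller graph already known to be a partial cube. For each query, we approximate the all-ones vector by a linear combination of breadth-first subtrees that avoid the subcube. We prove that, whether the approximation is good or bad, a vertex in the subcube causes an unusually large entry in one of two vectors derived from the error. These vectors lie in low-dimensional spaces that do not depend on the query, so their large entries can be located for all queries together by fast matrix multiplication.

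The second phase also tests whether an explicitly listed family of sets is well-graded. We have chosen the exponent to keep the calculations simple, and have not optimized it.

### 1.2 Related Work

**Partial Cube Recognition.** The characterizations of Djoković [10] and Winkler [23] lead to $O(mn)$-time algorithms for graphs with $m$ edges [2, 17]. Eppstein [11] reached $O(n^2)$ by combining bit-parallel search with an all-pairs shortest path algorithm of Eppstein and Falmagne [12]. To our knowledge this is the best published bound. We take from that work the division into labeling and verification, the use of contraction, and the condition to be verified: every vertex must have an edge leading toward every other vertex.

**Subclasses and Related Problems.** Recognition of median graphs, a subclass of the partial cubes, is essentially equivalent to triangle detection and is therefore subquadratic [18]. Their edge classes can be computed in linear time [4]. In contrast, Cabello [5] proved that testing whether a subgraph of an arbitrary sparse graph is isometric has no $O(n^{2-\varepsilon})$-time algorithm unless the Orthogonal Vectors Conjecture fails. Batched subcube queries on an arbitrary set of bitvectors also encode the orthogonal vectors problem [1]. Our query algorithm depends on the set being a partial cube.

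**Algebraic Tools.** We use the length-squared sampling of Frieze, Kannan, and Vempala [14], and the random signed sums of Charikar, Chen, and Farach-Colton [6] with the standard bit-by-bit identification of large entries [8, 15]. Combining such sums with fast matrix multiplication is an idea from Valiant's algorithm for finding correlations [21]; see also Pagh [20]. The new ingredient is the dichotomy of Section 5, which makes these tools applicable to isometry testing.

### 1.3 Organization

Section 2 restates isometry in terms of subcubes. Section 3 finds the edge classes that meet one shortest path, and Section 4 finds all the classes. Section 5 proves the dichotomy for a single subcube query, and Section 6 turns it into an algorithm for many queries. Section 7 uses that algorithm to verify a labeling and proves the main theorem. Section 8 lists some remaining questions.

## 2 Preliminaries

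We work on a RAM with $\Theta(\log n)$-bit words. The notation $\tilde O$ hides polylogarithmic factors. *With high probability* means with probability at least $1-n^{-c}$, for any desired constant $c$. We assume throughout that $n$ is larger than a suitable constant.

A partial cube is connected and has at most $n\log_2 n$ edges (see [11, 19]). We reject any input that fails either condition, so from now on $m=\tilde O(n)$.

A *labeling* of a connected graph assigns bitvectors of a common length to its vertices, so that the ends of each edge differ in exactly one coordinate. The edges on which a given coordinate changes form a *class*. We do not require distinct vertices to have distinct labels. Graph distance $d$ is always at least Hamming distance, and the labeling is *isometric* if the two are always equal.

A *constraint* is a pair $(i,\beta)$, satisfied by the vertices whose $i$th bit is $\beta$. For a set $K$ of constraints, the *box* $\operatorname{Box}(K)$ is the set of vertices satisfying all of them. A box is *broken* if it induces a subgraph with at least two components. For a vertex $u$, let $K_u$ consist of the constraints satisfied by $u$ in the coordinates of the edges incident to $u$.

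**Lemma 1.** *The following properties of a labeling are equivalent:*

*(a) it is isometric;*

*(b) no box is broken;*

*(c) $\operatorname{Box}(K_u)=\{u\}$ for every vertex $u$.*

**Proof.** Under (a), a shortest path changes only coordinates in which its ends differ. It therefore stays in every box containing its ends, which gives (b). The vertex $u$ belongs to $\operatorname{Box}(K_u)$ and has no neighbor there, so (b) implies (c). Under (c), every $v\ne u$ violates a constraint of $K_u$, so $u$ has a neighbor closer to $v$ in Hamming distance. Repeating this step gives a path from $u$ to $v$ whose length is their Hamming distance. ∎

To *contract* a set of classes, we contract all their edges and delete their coordinates. The result is a labeled graph, possibly with parallel edges.

**Lemma 2.** *Let $G'$ be obtained from $G$ by contracting classes, and let $K$ be a set of constraints on the remaining coordinates. Then $\operatorname{Box}(K)$ is broken in $G'$ if and only if it is broken in $G$. In particular, contraction preserves isometry.*

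**Proof.** Each vertex of $G'$ represents a connected set in $G$ on which the remaining coordinates are constant. The subgraph induced by the box in $G'$ thus arises from the one in $G$ by contracting connected sets. This does not change the number of components. The last claim follows from Lemma 1. ∎

We represent a labeling by its partition of the edges into classes, together with a root $r$ whose label is zero. Complementing coordinates shows that the choice of root loses no generality. To read the labels, take an Euler tour of a spanning tree starting at $r$, and store for each class the sorted positions at which the tour traverses its edges. Bit $i$ of $v$ is the parity of the number of positions of class $i$ before the first visit to $v$. Binary search finds it in time $O(\log n)$.

## 3 Finding the edge classes of a path

In this section and the next, the input is an unlabeled graph. When it is a partial cube, we fix an isometric labeling for the purposes of the analysis.

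**Lemma 3.** *Given distinct vertices $r$ and $x$ of a partial cube, we can list all classes whose coordinates distinguish $r$ from $x$ in time $O(m\log n)$.*

**Proof.** Traversing an edge changes each of $d(r,\cdot)$ and $d(x,\cdot)$ by one. The two changes are equal if $r$ and $x$ agree in the coordinate of the edge, and opposite otherwise. Thus an edge $pq$ belongs to one of the desired classes exactly when
$$d(r,p)-d(x,p)\ne d(r,q)-d(x,q).$$
We find these edges by two breadth-first searches and contract all the others, retaining parallel edges. By Lemma 2 the result is isometrically labeled.

If $d(r,x)=1$, the remaining edges form a single class. Otherwise, let $z$ be a middle vertex of a shortest path from $r$ to $x$. Each remaining coordinate distinguishes exactly one of the pairs $(r,z)$ and $(z,x)$. We recurse on these two pairs in the contracted graph.

The recursion has depth $O(\log n)$. The graphs constructed at one depth have disjoint edge sets, and each is passed to at most two calls. Each depth therefore takes time $O(m)$. ∎

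## 4 Finding the remaining edge classes

Fix a root $r$ with label zero. The *far side* of a class is the set of vertices having a one in its coordinate. Classes with large far sides can be found by applying Lemma 3 to random vertices. The next lemma deals with the others.

**Lemma 4.** *Suppose that every far side in a partial cube has at most $k$ vertices. Then all classes can be found, with high probability, in time $\tilde O(mk^2)$.*

**Proof.** Define the *overlap* of two vertices to be the number of coordinates in which both have a one:
$$\lambda(x,y)=\tfrac12\bigl(d(r,x)+d(r,y)-d(x,y)\bigr).$$
On a shortest path from $r$ to $y$, all vertices except $r$ lie in the far side of the first edge. Hence $y$ has at most $k$ ones, and it has positive overlap with at most $k^2$ vertices.

Form a set $S$ by including each vertex independently with probability $1/(2k^2)$. Join a new source to each $x\in S$ by an arc of length $k-d(r,x)\ge0$, and run Dijkstra's algorithm. For every $y$, this finds a vertex $x\in S$ minimizing
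$$d(x,y)-d(r,x)=d(r,y)-2\lambda(x,y),$$
together with the minimum value. We record $\lambda(x,y)$ if it is positive.

A pair $(x,y)$ with positive overlap is recorded whenever $x$ is the only member of $S$ that overlaps $y$. This has probability at least $1/(4k^2)$. After $O(k^2\log n)$ repetitions, we therefore know all positive overlaps with high probability.

Now let $pq$ be an edge, with $q$ farther from $r$ than $p$. The label of $q$ is that of $p$ with a single extra one, so the far side of the class of $pq$ is
$$\{y:\lambda(q,y)>\lambda(p,y)\}.$$
We can list this set in time $\tilde O(k^2)$. Two edges belong to the same class exactly when they yield the same set, so sorting the sets gives the classes. ∎

**Lemma 5.** *There is an $\tilde O(n^{5/3})$-time algorithm that either rejects $G$ or returns a partition of its edges. With high probability, any returned partition represents a labeling, and if $G$ is a partial cube then an isometric labeling is returned.*

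**Proof.** Let $k=\lceil n^{1/3}\rceil$, and suppose first that $G$ is a partial cube. Sample $O((n/k)\log n)$ vertices uniformly, and apply Lemma 3 to $r$ and each sampled vertex other than $r$. With high probability, this finds every class whose far side has more than $k$ vertices. Contract all the classes found, which does not enlarge any far side, and apply Lemma 4. The total time is $\tilde O(n^2/k+nk^2)=\tilde O(n^{5/3})$.

On an arbitrary input we run the same procedure, rejecting if it exceeds its time bound or fails to produce a partition. Given a partition, define bitvectors using a spanning tree, as in Section 2. We must check that the ends of each edge differ in precisely the coordinate of its class.

Give each class a random string of $O(\log n)$ bits, and give each vertex the exclusive or of the strings on its tree path from $r$. For every edge, check that the exclusive or of the strings of its ends equals the string of its class, and reject if not. A correct edge always passes this test, and an incorrect edge fails it with high probability. ∎

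## 5 Searching a single box

We now turn to verification. The following parameters are fixed for the rest of the paper, with $b=\lfloor n^{1/240}\rfloor$.

| Parameter | Value | Meaning |
|---|---|---|
| $D$ | $b^{2}$ | bound on the number of coordinates |
| $B$ | $b^{200}$ | bound on the size of a subproblem |
| $s$ | $b^{28}$ | number of sampled paths |
| $R$ | $sD=b^{30}$ | bound on the number of sampled subtrees |
| $h$ | $4b^{195}$ | threshold for a dominant entry |

Let $X$ be a graph with $N\le B$ vertices, given with an isometric labeling that has at most $D$ coordinates. Call a box of $X$ *small* if it is nonempty, has at most $b$ vertices, and has at most $b$ edges leaving it. Given a set $K$ of constraints, we wish to find a vertex of $C=\operatorname{Box}(K)$ whenever $C$ is small.

For each vertex $x$ of $X$, fix a breadth-first tree $T_x$ rooted at $x$. A *branch* is a pair $e=(x,q)$ of distinct vertices, and $x$ is its *owner*. Let $A_e$ be the set of descendants of $q$ in $T_x$, including $q$ itself. If the edge from $q$ to its parent has coordinate $i$, the *constraint of $e$* is the constraint on coordinate $i$ satisfied by that parent. The branch is *active* if its constraint belongs to $K$. The branches and their sets do not depend on $K$; only their activity does.

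**Lemma 6.** *If $e$ is active, then $A_e$ is disjoint from $C$. If $C$ is small and $v\in C$, then the complement of $C$ is the disjoint union of the sets $A_e$ of at most $b$ active branches owned by $v$.*

**Proof.** A shortest path changes each coordinate at most once. All vertices of $A_e$ therefore violate the constraint of $e$, which proves the first claim.

For the second, consider the branches $(v,q)$ for which $q\notin C$ and the parent of $q$ in $T_v$ belongs to $C$. They correspond to distinct edges leaving $C$, so there are at most $b$ of them. Each is active, because $q$ violates a constraint of $K$ that its parent satisfies. Their sets avoid $C$ by the first claim. Thus none of these vertices $q$ is a proper descendant of another, and the sets are disjoint. Finally, any vertex outside $C$ is a descendant of the first vertex outside $C$ on its tree path from $v$. ∎

We next choose a short list of branches, independently of $K$. Perform $s$ independent trials. In each trial, choose $(x,w)$ uniformly from the $N^2$ ordered pairs of vertices, and append to the list all branches $e$ owned by $x$ for which $w\in A_e$. A trial contributes $d(x,w)\le D$ branches, so the list has length at most $R$. We keep repetitions.

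Write $\chi_e\in\{0,1\}^N$ for the indicator vector of $A_e$, and define
$$M=\sum_{e\text{ active}}\chi_e\chi_e^{T},
\qquad
\widetilde M=\frac{N^2}{s}\sum_{e\text{ listed and active}}\frac{\chi_e\chi_e^{T}}{|A_e|}.$$
We use $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. The next estimate is the usual one for length-squared sampling [14].

**Lemma 7.** *For each fixed $K$, with probability at least $15/16$,*
$$\|M-\widetilde M\|_F\le 4DN^2/\sqrt s. \tag{1}$$

**Proof.** A trial lists a given branch $e$ with probability $|A_e|/N^2$. Hence $\widetilde M$ is the average of $s$ independent matrices, each with expectation $M$. Each matrix $\chi_e\chi_e^T/|A_e|$ has Frobenius norm one, so each of the $s$ matrices has norm at most $DN^2$. It follows that $\mathbb E\|M-\widetilde M\|_F^2\le D^2N^4/s$. Markov's inequality gives the claim. ∎

Let $Q$ be the matrix whose rows are the vectors $\chi_e^T$ of the listed active branches. We approximate the all-ones vector $\mathbf 1$ by these rows using regularized least squares, with coefficients $c$ and error $\alpha$:
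$$c=(QQ^T+I)^{-1}Q\mathbf 1,
\qquad
\alpha=\mathbf 1-Q^Tc. \tag{2}$$
If no listed branch is active, then $\alpha=\mathbf 1$. The regularization serves to keep the coefficients small.

Put $a=\mathbf 1^T\alpha$. From (2) we have $Q\alpha=c$, and consequently
$$a=(\alpha+Q^Tc)^T\alpha=\|\alpha\|^2+\|c\|^2. \tag{3}$$
Since $a\le\sqrt N\,\|\alpha\|\le\sqrt{Na}$, we also have $\|c\|^2\le a\le N$.

Define a second vector $y$, indexed by all branches, by
$$y_e=\begin{cases}\chi_e^T\alpha&\text{if $e$ is active,}\\ 0&\text{otherwise.}\end{cases}$$
The entry $y_e$ is owned by the owner of $e$, and the entry $\alpha_v$ is owned by $v$. Call an entry $z_i$ of a vector $z$ *dominant* if
$$|z_i|\ge1\quad\text{and}\quad \|z\|^2\le h\,z_i^2.$$
The following dichotomy is the central step of the algorithm.

**Lemma 8.** *If $C$ is small and (1) holds, then every vertex of $C$ owns a dominant entry of $\alpha$ or a dominant entry of $y$.*

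**Proof.** Let $v\in C$. By Lemma 6, every row of $Q$ vanishes on $C$, so $\alpha$ equals one on $C$. If $a\le h$, then $\|\alpha\|^2\le h$ by (3), and $\alpha_v$ is dominant.

Suppose instead that $a>h$, so that in particular $a\ge2b$. The sum of $\alpha$ over the complement of $C$ is $a-|C|\ge a/2$. By Lemma 6, this is the sum of at most $b$ entries of $y$ owned by $v$. One of them satisfies
$$y_e\ge \frac a{2b}\ge1.$$

To bound the norm of $y$, note that $Q\alpha=c$ and $|A_e|\ge1$ imply $\alpha^T\widetilde M\alpha\le (N^2/s)\|c\|^2$. By (1) and (3),
$$\|y\|^2=\alpha^TM\alpha
\le\frac{N^2}{s}\|c\|^2+\frac{4DN^2}{\sqrt s}\|\alpha\|^2
\le\frac{4DB^2}{\sqrt s}\,a.$$
Therefore
$$\frac{\|y\|^2}{y_e^2}\le\frac{16b^2DB^2}{a\sqrt s}=\frac{16b^{390}}{a}=\frac{h^2}{a}<h,$$
and $y_e$ is dominant. ∎

## 6 Searching many boxes

We cannot afford to write down $\alpha$ and $y$ for each query. However, the owner of a dominant entry can be recovered from $\tilde O(h)$ linear measurements, and $h$ is polynomially smaller than $B$. We include the standard construction [6, 8, 15] in the form that we need. Number the vertices of $X$ by strings of $\ell=\lceil\log_2n\rceil$ bits.

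**Lemma 9.** *Consider vectors on a fixed index set in which each index has an owner. There is a random matrix $S$ with $O(h\ell^2)$ rows, and with $\ell$ nonzero entries per column, all equal to $\pm1$, that has the following property. Given an approximation to $Sz$ with error at most $1/8$ in each entry, we can compute a list of $O(h\ell)$ vertices in time $\tilde O(h)$. For any fixed $z$ and any fixed dominant entry of $z$, the list contains the owner of that entry with probability at least $7/8$.*

**Proof.** Assign each index an independent random sign and an independent random bucket among $g=256\ell h$ buckets. For each bucket, each bit position $j$, and each $\beta\in\{0,1\}$, one row of $S$ computes the signed sum of the entries in that bucket whose owners have bit $j$ equal to $\beta$.

We decode one string from each bucket. In each position $j$, we choose the value of $\beta$ whose sum has the larger magnitude. Strings that are not vertex numbers are discarded.

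Let $z_i$ be dominant, and condition on its bucket. In each of the $2\ell$ sums for this bucket, the contribution of the other indices has mean zero and variance at most $\|z\|^2/g\le hz_i^2/g$. By Chebyshev's inequality, it exceeds $|z_i|/4$ in magnitude with probability at most $16h/g=1/(16\ell)$. Thus, with probability at least $7/8$, none of these contributions does so.

In that event, allowing for the approximation error, the sums containing $z_i$ have magnitude at least $5|z_i|/8$. The other sums for the bucket have magnitude at most $3|z_i|/8$. Every bit of the owner is then decoded correctly. ∎

We call $Sz$ the *sketch* of $z$. To compute many sketches at once, we use the following result; see [22] for a detailed exposition of the algorithm.

**Lemma 10 (Coppersmith [7]).** *For $t\le h^{0.172}$, the product of an $h\times t$ matrix and a $t\times h$ matrix can be computed with $h^{2+o(1)}$ arithmetic operations.*

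Our matrices will have integer entries of $O(\log n)$ bits. Working modulo a sufficiently large prime of $O(\log n)$ bits gives the same bound on the running time.

**Lemma 11.** *Given $X$ and at most $n$ sets of constraints, we can report for each set either a vertex of its box or failure, in total time $n^{1+o(1)}B/b^3$. With high probability, a vertex is reported for every set whose box is small.*

**Proof.** Construct the trees $T_x$ and the random list of branches. Independently choose two matrices as in Lemma 9, one for vectors indexed by vertices and one for vectors indexed by branches. All queries share these choices.

*Preprocessing.* Let $A_0$ be the vertex set of $X$, and let $A_1,A_2,\dots$ be the sets of the listed branches. Write $\chi_k$ for the indicator vector of $A_k$. For every query, (2) has the form
$$\alpha=\sum_k\gamma_k\chi_k. \tag{4}$$
Here $\gamma_0=1$, the coefficients of the active listed branches are the entries of $-c$, and the other coefficients are zero.

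For each constraint $\kappa$ and each $k$, define a vector $y^{\kappa,k}$ whose entry at a branch $e$ is $|A_e\cap A_k|$ if $e$ has constraint $\kappa$, and zero otherwise. Then
$$y=\sum_{\kappa\in K}\sum_k\gamma_k\,y^{\kappa,k}. \tag{5}$$
The vectors on the right sides of (4) and (5) do not depend on the query, and their total number is at most
$$t=(2D+1)(R+1)=O(b^{32}).$$

We compute all their sketches. For fixed $k$ and $x$, one traversal of $T_x$ gives $|A_e\cap A_k|$ for every branch $e$ owned by $x$. Each such number contributes to $\ell$ entries of a single sketch. We store the sketches as the rows of a $t\times\tilde O(h)$ matrix $P$, using separate columns for the two kinds of sketch and padding with zeros. The entries of $P$ are integers of magnitude at most $N^3\le n^3$. We also compute all intersection sizes $|A_j\cap A_k|$. The preprocessing takes time $\tilde O(RB^2)=\tilde O(b^{430})$.

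*Coefficients.* For each query, the matrix $QQ^T+I$ and the vector $Q\mathbf 1$ can be read from the intersection sizes. We solve for $c$ exactly by fraction-free Gaussian elimination [3]. This uses $O(R^3)$ operations on integers of $\tilde O(R)$ bits, and so takes time $\tilde O(R^5)=\tilde O(b^{150})$.

Each $\gamma_k$ has magnitude at most $\sqrt N$. Round it to a multiple of $2^{-p}$, where $p=\lceil\log_2(8n^4)\rceil$. Since $t\le n$, rounding changes each entry of the sketches of (4) and (5) by at most $tn^32^{-p}\le1/8$. After scaling by $2^p$, all coefficients are integers of $O(\log n)$ bits.

*Sketches.* Form a matrix with one row per query, containing its coefficients in (4) and (5). Its product with $P$ contains the approximate sketches of $\alpha$ and $y$ for all queries. Split this product into $\tilde O(n/h)$ products of shape $h\times t$ by $t\times h$. Because $32<0.172\cdot195$, Lemma 10 applies. The total time is $n^{1+o(1)}h$.

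*Answers.* Decode both sketches of each query by Lemma 9. Test each candidate vertex against the constraints in time $O(D)$, and report one that satisfies them if there is one. This takes time $\tilde O(nhD)$.

Since $n\ge b^{240}$, all four stages fit within the bound $n^{1+o(1)}hD=n^{1+o(1)}B/b^3$. By Lemmas 7, 8, and 9, any fixed query with a small box succeeds with probability at least $1-1/16-1/8>3/4$. We repeat the whole procedure independently $O(\log n)$ times. ∎

## 7 Verifying the labeling

We return to a labeled graph $G$ that may or may not be a partial cube. To apply Lemma 11, we must ensure that broken boxes have few vertices and edges, reduce the number of coordinates, and divide the graph into pieces known to be partial cubes.

The *volume* of a set of vertices is the sum of their degrees in $G$.

**Lemma 12.** *There is an $\tilde O(n^2/b)$-time test that accepts every isometric labeling and, with high probability, rejects any labeling that has a broken box of volume greater than $b$.*

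**Proof.** Call a vertex $w$ *good* if its graph distance to every vertex equals the Hamming distance. This holds exactly when, in a breadth-first tree rooted at $w$, the parent end of each edge agrees with $w$ in the coordinate of that edge. We can therefore test whether $w$ is good in time $\tilde O(n)$.

A box containing a good vertex $w$ is connected, since shortest paths from $w$ to its other vertices stay inside it. So no vertex of a broken box is good. Sample $O((m/b)\log n)$ vertices with probability proportional to degree, and reject if any of them is not good. Each sample hits a fixed set of volume greater than $b$ with probability greater than $b/(2m)$, and the claim follows. ∎

Call a class *light* if it has fewer than $m/D$ edges, and *heavy* otherwise. There are at most $D$ heavy classes.

**Lemma 13.** *There is an $\tilde O(n^2/b)$-time test that accepts every isometric labeling and has the following property. If it accepts a non-isometric labeling in which every broken box has volume at most $b$, then some broken box is defined by constraints on heavy classes alone.*

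**Proof.** A *greedy walk* from $x$ toward $x'$ inspects the edges at its current vertex until it finds one that decreases the Hamming distance to $x'$. It follows that edge and repeats. The walk is *stuck* if it is at a vertex other than $x'$ and has inspected all incident edges without finding a move. This cannot happen in an isometric labeling.

For every light class and every ordered pair of distinct endpoints of edges of that class, run the greedy walk for at most $b$ inspections. Reject if any walk gets stuck. An inspection requires two bit lookups. If $m_i$ denotes the size of class $i$, the time is
$$\tilde O\Bigl(b\sum_{i\text{ light}}m_i^2\Bigr)=\tilde O(bm^2/D)=\tilde O(n^2/b).$$

Now suppose that the labeling is not isometric and that every broken box has volume at most $b$. By Lemma 1 there is an inclusion-minimal set $K$ whose box is broken. We show that the test rejects if $K$ contains a constraint $\kappa$ on a light class $i$.

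By minimality, $\operatorname{Box}(K\setminus\{\kappa\})$ is connected. Each component of $\operatorname{Box}(K)$ therefore has an edge leaving it within this larger box, and that edge must belong to class $i$. Thus the test considers a pair $x,x'$ in different components of $\operatorname{Box}(K)$.

The walk from $x$ toward $x'$ never changes a coordinate in which they agree. It stays in the box, and so cannot reach $x'$. It never repeats a vertex, and the box has volume at most $b$. Hence it gets stuck within $b$ inspections. ∎

**Lemma 14.** *In time $n^{2+o(1)}/b$ we can test whether a labeling is isometric. An isometric labeling is always accepted, and any other labeling is rejected with high probability.*

**Proof.** We perform the following steps.

1. Apply the tests of Lemmas 12 and 13.
2. Contract the light classes and merge parallel edges, obtaining a graph $G'$ with at most $D$ coordinates. Write out its labels, and reject if two are equal. Otherwise, every vertex of $G'$ has degree at most $D$.
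3. Partition the vertices of $G'$ recursively. A set at depth $i$ with more than $B$ vertices is split according to coordinate $i+1$. Call the nonempty final sets *cells*. Every cell is a box, and since the labels are distinct, every cell has at most $B$ vertices.
4. For each cell $X$, use breadth-first search from each vertex to check that the subgraph induced by $X$ is connected and isometrically labeled. Reject if it is not.
5. For each cell $X$, apply Lemma 11 to the constraint sets $K_u$, defined in $G'$, of all vertices $u\notin X$. Reject if any vertex is reported. If no step has rejected, accept.

Suppose first that the labeling of $G$ is isometric. Then so is that of $G'$, by Lemma 2. Each cell contains all shortest paths between its vertices, so it passes Step 4. By Lemma 1, every query in Step 5 has an empty box in its cell. The algorithm accepts.

Suppose next that the labeling is not isometric. If some broken box has volume greater than $b$, Step 1 rejects with high probability. We may therefore assume that all broken boxes have volume at most $b$, and that the algorithm reaches Step 5.

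By Lemmas 13 and 2, $G'$ has a broken box. By Lemma 1, it has distinct vertices $u$ and $v$ with $v\in\operatorname{Box}(K_u)$. Let $X$ be the cell containing $v$. No edge at $u$ decreases the Hamming distance to $v$, and $X$ passed Step 4, so $u\notin X$.

The box of $K_u$ is broken in $G'$, because $u$ is isolated in it. By Lemma 2, its preimage is a broken box of $G$, and hence has volume at most $b$. The box of $K_u$ in $G'$ thus has at most $b$ vertices and at most $b$ incident edges. Its intersection with $X$ contains $v$, so it is a small box of $X$. By Lemma 11, Step 5 rejects with high probability.

It remains to bound the time. Step 1 takes time $\tilde O(n^2/b)$, and Steps 2 and 3 take time $\tilde O(nD)$. At each of the at most $D$ depths in Step 3, at most $n/B$ sets are split, so there are $O(Dn/B)$ cells. For each cell, Step 4 takes time $O(B^2D)=O(b^{402})$, which is within the bound of Lemma 11. Steps 4 and 5 therefore take total time
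$$O\!\left(\frac{Dn}{B}\right)\cdot\frac{n^{1+o(1)}B}{b^3}=\frac{n^{2+o(1)}}{b}.$$
∎

**Theorem 1.** *There is a randomized algorithm that, given an undirected graph $G$ with $n$ vertices, decides whether $G$ is a partial cube in time*
$$n^{2-1/240+o(1)}=O(n^{1.996}).$$
*If $G$ is a partial cube, the algorithm returns the edge classes of an isometric labeling, in a representation from which any bit of any label can be read in time $O(\log n)$. Its output is correct with high probability.*

**Proof.** Apply Lemma 5 and, if it does not reject, apply Lemma 14 to its output. If $G$ is a partial cube, then with high probability the first phase returns an isometric labeling, which the second phase accepts. Otherwise $G$ has no isometric labeling, and with high probability one of the two phases rejects. ∎

**Corollary 1.** *Given a family of $n$ distinct sets of total size $L$, we can test with high probability whether it is well-graded in time $\tilde O(L)+O(n^{1.996})$.*

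**Proof.** Give each element a random string of $O(\log(n+L))$ bits, and give each set the exclusive or of the strings of its elements. For each set and each of its elements, look up the string obtained by removing that element. With high probability, this constructs in time $\tilde O(n+L)$ the graph joining sets that differ in one element, together with its edge classes. Reject if this graph is disconnected or has more than $n\log_2n$ edges. Otherwise, the family is well-graded exactly when the labeling by characteristic vectors is isometric, which we test by Lemma 14. ∎

## 8 Conclusions

Partial cubes can be recognized polynomially faster than their pairwise distances can be listed. The structural fact responsible is Lemma 6: seen from any vertex of a small box, the rest of a partial cube is a disjoint union of a few breadth-first subtrees, each excluded by a single constraint.

The improvement is theoretical. The algorithm uses fast rectangular matrix multiplication, and we have not implemented it. Better matrix multiplication bounds [9] and a tighter choice of parameters would lower the exponent slightly, but we do not know whether general partial cubes can be recognized as quickly as median graphs. We also leave open whether a truly subquadratic bound can be achieved deterministically, or without fast matrix multiplication.
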